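# Hopping conduction in strong electric fields: Exact drift velocity in the dilute limit and the shape of the traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron hopping among randomly placed sites is considered in a very strong field $F$, for a localization length $a$ much smaller than the distance between the sites. The theories of Nguyen and Shklovskii and of Nenashev *et al.* estimate its drift velocity from an assumed shape of the optimal trap. Here the velocity is derived from the hopping rates, with a relative error that is proved to vanish as $a\to0$. The result includes the pre-exponential factor and Gaussian energetic disorder. It covers infinite field and the high-field end of the region of negative differential conductivity.

The part of a trap that must be empty is shown to be a hemisphere together with a ring, a shape seen earlier in simulations. The carriers have a Boltzmann distribution with $kT_{\rm eff}=eFa$. The negative differential conductivity survives energetic disorder that is parametrically larger than $kT$.

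## I. Introduction

A strong electric field can slow down hopping carriers, because it presses them into dead ends of the network of sites. The resulting negative differential conductivity (NDC) was predicted by Böttger and Bryksin [1] and by Nguyen and Shklovskii [2]. It was later found in simulations [3] and in lightly doped silicon [4].

Nenashev *et al.* [5] compared the theory of Ref. [2] with extensive simulations. At infinite field they corrected its pre-exponential factor, using numerical fits. At finite fields they proposed a different optimal trap. Their simulated traps, however, had neither of the two proposed shapes. They consisted of a hemisphere and a toroidal barrier, for which no theory was given. Energetic disorder was treated only numerically and was found to suppress the NDC.

In the presence of energetic disorder, the field is commonly described by an effective temperature. Shklovskii [6] estimated $kT_{\rm eff}=eFa/2$, and simulations gave about $0.67\,eFa$ [7]. The analytical treatment of Ref. [8] assumes that the occupation of a site depends on its energy alone, which leaves out geometrical traps. Rigorous results on the velocity are available for one-dimensional hopping [9] and for lattice models [10]. We know of no work that determines the velocity in the three-dimensional model with a vanishing relative error.

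Such a result is obtained below. Section II defines the model, and Section III states the result. Section IV gives estimates that hold however far the electron has travelled. Section V reduces the velocity to a capture cross section, which is calculated in Section VI. Section VII treats the trap shape, the NDC and the energetic disorder, and Section VIII concludes.

At infinite field the capture problem turns out to be the nearest-neighbor coloring of Poisson points studied in Refs. [11,12]. Our use of the explored volume and of a coupling of two trajectories parallels Aldous's analysis of that model [11].

## II. Model and theoretical background

The sites form a Poisson process of concentration $N=R^{-3}$. Their energies $\varepsilon_i$ are independent Gaussian variables with zero mean and standard deviation $\sigma\ge0$. The field drives a single electron along the $X$ axis. We call $z_i=x_i-\varepsilon_i/eF$ the *level* of a site. The Miller–Abrahams rates used in Refs. [2,5] are

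$$\Gamma_{ij}=\Gamma_0\exp\left[-\frac{2d_{ij}}a-\frac{(z_i-z_j)_+}{\lambda}\right],\qquad \lambda=\frac{kT}{eF},\tag{1}$$

where $d_{ij}$ is the distance between the sites and $x_+=\max(x,0)$. They obey detailed balance with weights $e^{z_i/\lambda}$. The case $\lambda=0$, in which the level never decreases, is included.

The electron starts from an additional site of zero energy at the origin. Let $t_p$ be the first time at which its level is at least $p$. The drift velocity over a distance $L$ is

$$v=L/\langle t_L\rangle ,\tag{2}$$

where the average is over trajectories and disorder. If electrons are injected uniformly over a plane with flux $j$, their number per unit area is $j\langle t_L\rangle$. Equation (2) is therefore the usual relation $j=n_ev$.

Nguyen and Shklovskii [2] argued that at infinite field the electron spends most of its time on sites with an empty hemisphere in front of them. The optimal radius and the resulting exponent are

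$$r_m=(\pi Na)^{-1/2},\qquad \Xi=\frac{4\pi}3Nr_m^3=\frac4{3\sqrt\pi}\left(\frac Ra\right)^{3/2}.$$

At finite field they added an empty cone behind the site and obtained, for $\sigma=0$,

$$v\simeq\Gamma_0(a^3R)^{1/4}\exp\left[-\Xi\,(1+\lambda/a)^{-1/2}\right].\tag{3}$$

Reference [5] multiplies this expression by $(a/R)(1.4+2.1e^{-10a/R})$. It also replaces $\lambda/a$ by $(f+2)/[2(f+1)^2]$, where $f=a/2\lambda$.

We shall use the parameters

$$u=2Nr_m^3\,\frac{kT}{eFa},\qquad s=\frac{\sigma}{eFa}.\tag{4}$$

For $a\to0$ at fixed $u$, both theories predict $v(F)/v(\infty)=e^{\pi u/3}$. Finite $u$ thus describes the fields at which the velocity approaches its saturation value.

## III. Drift velocity in the dilute limit

### A. The trap as a random network

The answer contains one function $K(u)$, which is defined by a geometrical problem with no other parameters.

Take Poisson points $(\boldsymbol\xi,\zeta)$ of unit density in the half-cylinder $|\boldsymbol\xi|<1$, $\zeta>0$, and put $h=\zeta/u$. Add the center $o=(\mathbf 0,0)$ and one more vertex, the *rim*. Assign barriers

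$$|\boldsymbol\xi-\boldsymbol\xi'|+\max(h,h')\quad\text{and}\quad 1-|\boldsymbol\xi|+h\tag{5}$$

to the links between two points and between a point and the rim, respectively. There is no direct link from $o$ to the rim.

The trap is *closed* if every path from $o$ to the rim contains a barrier larger than 1.

Now insert the links in order of increasing barrier. Skip those that would close a loop or connect $o$ to the rim. A point is *red* if it becomes connected to $o$. Only finitely many links lie below any given barrier, so the colors are well defined.

For $u=0$ the links are ordered first by the larger $\zeta$ of their ends and then by length. The trap is then always closed. Each point takes the color of the nearest among $o$, the rim and the points of smaller $\zeta$.

Define

$$K_\zeta(u)=\int_{|\boldsymbol\xi|<1}d^2\xi\;P\big[\text{the trap is closed and a point added at }(\boldsymbol\xi,\zeta)\text{ is red}\big].\tag{6}$$

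We shall show that $K(u)=\lim_{\zeta\to\infty}K_\zeta(u)$ exists and is positive.

### B. The result

*Let $a/R\to0$, and let $u$ and $s$ tend to finite limits, possibly zero. Then, uniformly in $L\ge R$,*

$$v=[1+o(1)]\;\frac{e^{\gamma}\pi^{3/4}}{\sqrt2\,K(u)}\;\Gamma_0R\left(\frac aR\right)^{7/4}\exp\left[-\frac4{3\sqrt\pi}\left(\frac Ra\right)^{3/2}-\frac{\sigma^2}{2(eFa)^2}\right].\tag{7}$$

*Here $\gamma$ is Euler's constant, and $K$ is taken at the limiting value of $u$. Moreover,*

$$K(0)\ge\frac\pi{16},\qquad K(u)\le\pi e^{-\pi u/4},\qquad \lim_{u\to\infty}\frac{\ln K(u)}u=-\frac\pi3 .\tag{8}$$

Because of the uniformity, $L$ may be sent to infinity first.

From now on $\Gamma_0=e=N=1$, and $a$ is sufficiently small. The letters $c$ and $C$ denote positive constants independent of $a$ and $L$. Boundedness of $u$ means that $a/\lambda\ge c\,\Xi$.

## IV. General properties of the trajectory

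### A. Explored volume

We label a site by $y=(z,\boldsymbol\rho,m)$, where $\boldsymbol\rho$ is its transverse position and $m=\varepsilon/Fa$. Thus $x=z+am$. The sites are Poisson with density $dy=dz\,d^2\rho\,g(m)\,dm$, where $g$ is the Gaussian distribution of variance $s^2$.

For a trajectory $y(t)$, define the *exposure* of a point and the *explored volume* of a region $\Lambda$:

$$H_t(y)=\int_0^t\Gamma(y(t'),y)\,dt',\qquad V_\Lambda=\int_\Lambda(1-e^{-H_t(y)})\,dy .$$

For a fixed set of sites, each unvisited site contributes just a factor $e^{-H_t(y)}$ to the probability density of the trajectory. Averaging with the Mecke formula [13] gives our basic tool:

*Given the trajectory up to any stopping time, the unvisited sites are Poisson with density $e^{-H(y)}dy$.*

New sites are therefore found in $\Lambda$ at the rate $dV_\Lambda/dt\le\pi a^3$. By the time-change theorem [14], their number is a unit-rate Poisson process evaluated at $V_\Lambda$. Its mean is $\langle V_\Lambda\rangle$. The probability that $V_\Lambda$ reaches $w$ before any site of $\Lambda$ is found is at most $e^{-w}$. All this remains true if the sites are confined to a half-space.

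We need three consequences.

1\) Let $t\le t_p$, and let $\hat H(\mathbf r)$ be the exposure calculated without the factor containing $\lambda$ in Eq. (1). Then $H\le\hat H$, with equality for $z\ge p$. Define the explored area on the plane $x=p$ as $A=\int d^2\rho\,(1-e^{-\hat H})$.

A displacement by $l$ changes $\hat H$, and hence $1-e^{-\hat H}$, by at most a factor $e^{2l/a}$. Therefore

$$\int d^2\rho\,(1-e^{-H(z,\boldsymbol\rho,m)})\le e^{2|z-p|/a+2|m|}A,\qquad V_{p\le z\le p+a}\ge caA .\tag{9}$$

Both inequalities also hold before the integration over $\boldsymbol\rho$. The second gives $\langle A\rangle\le C/a$. By the first, the mean number of sites found before $t_p$ in $dz\,dm$ is at most

$$Ca^{-1}e^{2|z-p|/a+2|m|}g(m)\,dz\,dm .\tag{10}$$

2\) Let $W(\theta,x_0)$ be the volume explored in $z\ge p$ during a stay of length $\theta$ at a point with $x=p+x_0$. Write $\theta=e^{2r/a-\gamma}$. If $E$ is a unit exponential variable, then $G=-\ln E-\gamma$ has zero mean, and

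$$1-\exp(-\theta e^{-2d/a})=P(d<r+aG/2).$$

Thus $W$ is the mean volume of that part of a ball of radius $\varrho=r+aG/2$ which lies beyond the plane $x=p+am$. For $|x_0-am|\le\varrho$ this volume is

$$\tfrac{2\pi}3\varrho^3+\pi\varrho^2(x_0-am)-\tfrac\pi3(x_0-am)^3 .$$

Averaging over $G$ and $m$ gives, for $r/r_m\to1$ and $x_0=O(a)$,

$$W=\tfrac{2\pi}3r^3+\pi r^2x_0+o(1).\tag{11}$$

In general $W$ increases with $x_0$. At $x_0=0$ it equals $\frac{2\pi}3\langle\varrho_+^3\rangle$, because $g$ is symmetric. Jensen's inequality and a displacement by $|x_0|$ then give

$$W\ge\tfrac{2\pi}3(r-|x_0|)_+^3 .\tag{12}$$

3\) The explored volume is concave in $H$. Sharing a time $t$ among several sites therefore explores at least as much as spending it on the least favorable one. If a total time $t$ is spent before $t_p$ on sites with $x\ge p-l$, where $l\ge0$, Eq. (12) yields

$$(a/2)\ln t\le l+V_{z\ge p}^{1/3}.\tag{13}$$

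### B. Backward motion

Let $I_p$ be the time interval $[t_{p-a},t_p)$. For any $w\ge\Xi$ put $b=C_1w/\Xi$, and call $p-ba\le z<p$ the *layer*.

*Except with probability $Ce^{-w}$, the length of $I_p$ is at most $t_*=e^{w/3+C_3\Xi}$, and during $I_p$ the electron stays on layer sites with $|m|\le C_2\sqrt w$. These belong to a set $\Omega$ of at most $(we^b)^C$ sites, which is determined by the disorder and the trajectory up to $t_{p-a}$.*

To prove this we exclude six events, each of probability at most $Ce^{-w}$.

1\) The volume $V_{z\ge p}$ exceeds $w$ before $t_p$.

2\) A layer site with $|m|>C_2\sqrt w$ is found before $t_p$. Since $2b\le w$, Eq. (10) gives the required bound for large $C_2$.

Outside these two events, Eq. (13) bounds the total time $t$ spent in the layer before $t_p$:

$$\ln t\le2w^{1/3}/a+2b+2C_2\sqrt w\le\ln t_* .$$

We used $2w^{1/3}/a\le w/4+C_3\Xi$. The constant $C_3$ does not depend on $C_1$.

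3\) More than $n=Cwe^{2b}$ layer sites are visited before $t_p$. By Eq. (9), the explored volume of the layer is at most a constant times $we^{2b}$. The Poisson tail gives the bound.

4\) A new site is found before $t_p$ by a hop from the layer that is longer than $w$. Such hops have rate at most $Ce^{-w/a}$ and have only a time $t_*$ in which to occur.

Let $\Omega$ consist of the layer sites within a distance $nw$ of the layer sites visited by the time $t_{p-a}$. Outside the above events, the electron stays in $\Omega$ until it leaves the layer.

5\) The set $\Omega$ has more than $100n^4w^3$ sites. This is again a Poisson tail. Note that $100n^4w^3\le e^w$.

6\) Within a time $t_*$ after $t_{p-a}$, and before $t_p$, the electron hops from $\Omega$ to a level below the layer.

By detailed balance, the probability of being on a site of level $z$ is at most $e^{(z-p+a)/\lambda}$. The mean number of such hops is thus at most

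$$t_*e^{a/\lambda}\sum_{y\in\Omega}\ \sum_{y':\,z'<p-ba}e^{-2d_{yy'}/a}\,e^{(z'-p)/\lambda}.$$

For visited $y'$ we drop the distance factor. By Eq. (10), the inner sum then has mean at most $Ce^{-ba/2\lambda}$. The unvisited $y'$ are conditionally independent of $\Omega$ and contribute at most $\pi a^3e^{-ba/\lambda}$ on average. The total is at most $Ct_*e^{w}e^{-(b/2-1)a/\lambda}$. Since $a/\lambda\ge c\,\Xi$, this is below $e^{-w}$ for large $C_1$. The statement is proved.

Define the *lag* as the highest level reached so far minus the present level. The statement has three consequences.

First, take $w=\Xi$. Except with probability $Ce^{-\Xi}$, throughout $I_p$

$$\text{lag}\le\Delta\equiv C_1a,\qquad a|m|\le1 .\tag{14}$$

Second, take $w=l\,\Xi$ with $l$ large. Except with probability $Ce^{-l}$, the electron has $|x-p|\le l/8$ during $I_p$, and $V_{z\ge p}\le l$. Equation (13) then gives $|I_p|\le e^{l/2a}$. The rate of hops to levels above $p+l$ is at most $Ce^{-7l/8a}$. Summing over $I_p,I_{p-a},\dots$, we obtain

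$$P[z(t_p)>p+l]\le Ca^{-1}e^{-l}.\tag{15}$$

Third, the time spent with a lag of at least $a^2$ is negligible. The tail bound gives $\langle|I_p|^2\rangle\le e^{C\Xi}$. Take $w$ to be a large constant times $\Xi$. By the Cauchy–Schwarz inequality, the exceptional events contribute at most 1 to $\langle|I_p|\rangle$. Otherwise $|\Omega|\le\Xi^C$.

Suppose the electron has reached a new highest site $y$. Let $\mathcal G$ be the Green function of the walk stopped on passing the level of $y$. For $z'\le z-a^2$, detailed balance gives

$$\mathcal G(y,y')=e^{(z'-z)/\lambda}\mathcal G(y',y)\le e^{-a^2/\lambda}\mathcal G(y,y).$$

We sum over $y'\in\Omega$, over the successive highest sites $y$, and over $p=L,L-a,\dots$. The mean time with a lag of at least $a^2$ is then at most

$$\Xi^Ce^{-a^2/\lambda}\langle t_L\rangle+CL/a=o(\langle t_L\rangle)+CL/a,\tag{16}$$

because $a^2/\lambda\ge ca^{-1/2}$.

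## V. Time spent on a single site

By the Mecke formula, the mean time with a lag below $a^2$ is $\int_0^LD(p)\,dp$, apart from end corrections. To define $D(p)$, add a site $o$ of level $p-a^2$. Take the mean time spent on $o$ before $t_p$, and integrate it with $d^2\rho_o\,g(m)\,dm$.

We move the origin of levels to $p$, and call $-z$ the *depth*. Consider the walk restricted to the sites with $z<0$. After averaging over the other sites, the true walk follows a given trajectory of the restricted walk with probability $\exp(-V_{z\ge0})$.

When the time spent on $o$ reaches $\theta$, the exposure is $\theta\Gamma(o,y)+H'(y)$, where $H'$ comes from the other sites. Hence

$$D=\int g(m)\,dm\int_0^\infty d\theta\;e^{-W(\theta,\,am-a^2)}\,S(\theta,m),\tag{17}$$

$$S=\int d^2\rho_o\,\langle e^{-J}\rangle,\qquad J=\int_{z\ge0}e^{-\theta\Gamma(o,y)}(1-e^{-H'(y)})\,dy .$$

We put $J=\infty$ if the time $\theta$ is never reached. The quantity $S$ is the cross section for reaching $o$ and staying there long enough.

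Call the restricted walk without the site $o$ the *free walk*. Adding $o$ changes nothing until the electron hops to it. Therefore $S=\langle\mathcal S\rangle$, where the average is over the free walk and

$$\mathcal S=\int d^2\rho_o\int_0^\infty\varphi_t(o)\;d_t\big(1-e^{-H_t(o)}\big).\tag{18}$$

Here $\varphi_t(o)$ is the mean of $e^{-J}$, given the trajectory up to $t$ and a hop to $o$ at that time.

At transverse distances from $o$ larger than $r_+$ we have $\theta\Gamma\le1$. Equation (9) then gives $J\ge ca(A_t-\pi r_+^2)$. It also gives $\int d^2\rho_o(1-e^{-H_t(o)})\le Ce^{2|m|}A_t$. Thus, for every trajectory,

$$\mathcal S\le Cr_m^2\exp(2|m|+Car_+^2).\tag{19}$$

Section VI proves that

$$S/r_m^2\to K(u)\tag{20}$$

whenever $m$ is bounded, $r/r_m\to1$, and the starting depth divided by $a$ tends to infinity.

Given this, the integral (17) is evaluated with the identity

$$\frac{2r}a-\frac{2\pi}3r^3=\Xi-\frac{2\pi}3(r-r_m)^2(r+2r_m).$$

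Equations (12) and (19) show that it is dominated by bounded $m$ and by $r-r_m=O(r_m^{-1/2})$. Indeed, after a shift of $r$ by $a|m|+a^2$, their dependence on $m$ is at most $e^{4|m|+Ca^3m^2}$, which is uniformly integrable against $g$.

In this range Eq. (11) reads $W=2\pi r^3/3+m+o(1)$, since $\pi ar_m^2=1$. With $d\theta=(2/a)\theta\,dr$ we find

$$D=[1+o(1)]\,K(u)\,r_m^2\,\bar\tau\int g(m)e^{-m}dm,\qquad \bar\tau=\frac{2e^{-\gamma}}{a\sqrt{2r_m}}\,e^{\Xi}.\tag{21}$$

This holds uniformly for $p\ge\sqrt a$, while $D\le Cr_m^2\bar\tau$ for all $p$.

The end corrections are negligible. The starting site contributes at most $\int e^{-W(\theta,-a^2)}d\theta\le C\bar\tau$, and the levels within $a^2$ of $L$ contribute at most $Ca^2r_m^2\bar\tau$. Together with Eq. (16), this gives

$$\langle t_L\rangle/L=[1+o(1)]\,K(u)\,r_m^2\,\bar\tau\,e^{s^2/2},$$

which is Eq. (7).

## VI. Capture by a trap

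We use the reduced coordinates $\boldsymbol\xi=\boldsymbol\rho/r_m$ and $\zeta=-z/\pi a$, in which the sites have unit density. We also put $\beta=2r_m/a$, so that $e^{z/\lambda}=e^{-\beta\zeta/u}$.

### A. Approach to the trap

*For each $\eta>0$ there are $B$, $\eta'>0$ and $M_0$ with the following property.* Fix $M\ge M_0$, and put $\delta=M\pi a$ and $\ell=B\delta^{-1/2}=Br_m/\sqrt M$. Start the free walk at any depth greater than $\delta$, and let $X$ be the site reached at $t_{-\delta}$. For small $a$, with probability at least $1-\eta$, the state at this time is *regular*, which means the following.

(a) The exposure is $H_{\rm old}+H_{\rm new}$, where

$$\int_{z>-1}(1-e^{-H_{\rm old}})\,dy\le a^2,\qquad H_{\rm new}(y)\le e^{-2(d_{Xy}-\ell)/a}.$$

(b) The depth of $X$ lies between $\eta'\delta$ and $(1-\eta')\delta$, and $a|m_X|\le1$.

(c) The sum of $e^{(z+\delta)/\lambda}$ over the other visited sites is at most $1/\eta'$.

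For the proof, put $\delta_j=2^j\delta$, and choose $j_*$ so that $\ln^2a\le\delta_{j_*}<2\ln^2a$. Let $H_{\rm old}$ be the exposure accumulated before $t_{-\delta_{j_*}}$. For the true walk, the mean of the integral in (a) is the probability of landing at $z>-1$ at that time. By Eq. (15) it is $o(a^2)$. The free walk agrees with the true walk up to that time unless such a landing occurs. So the first part of (a) holds with probability $1-o(1)$.

Divide the remaining motion into stages. Stage $j$ runs from $t_{-2\delta_j}$ to $t_{-\delta_j}$. Put

$$B_j=2^{j/20}B_0,\qquad \ell_j=4B_j\delta_j^{-1/2},$$

with $B_0$ large. For small $a$ we have $3\delta_j+2\le\ell_j/4$ for all $j\le j_*$. For the moment, we stop the walk if it violates Eq. (14) during these stages. Three estimates then hold for each stage.

1\) *The stage lasts at most $e^{\ell_j/a}$, except with probability $e^{-B_j}$.* A stay of this length on any admissible site gives $H\ge1$ at all points of the slab $-\delta_j\le z<0$ with $a|m|\le1$ and transverse distance below $\ell_j/4$. By concavity, the explored volume of the slab would be at least $cB_j^2>B_j$.

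2\) *No hop is longer than $\ell_j$, except with probability $C/B_j+O(a^3)$.* Call *roots* the sites with $z\ge-2\delta_j-\Delta$ that have been visited when the stage begins. By Eq. (10), there are at most $B_j$ roots, except with probability $C/B_j$. The mean number of long hops to new sites, to roots, and to sites found during the stage is then at most

$$e^{\ell_j/a}\left[Ce^{-3\ell_j/2a}+(B_j+\pi a^3e^{\ell_j/a})e^{-2\ell_j/a}\right]=O(a^3).$$

A final hop that violates Eq. (14) need not be counted.

3\) *The displacement is at most $CB_j^3\ell_j$.* Consider chains of $n$ distinct sites, unvisited when the stage begins, that start from a given root. Each step has length at most $\ell_j$ and changes the level by at least $-\Delta$. The total change is at most $3\delta_j$. The mean number of such chains is at most

$$\frac{[\pi\ell_j^2(3\delta_j+n\Delta)]^n}{n!}\le\left(\frac{48\pi eB_j^2}n+\frac{16eC_1B_0^2}M\right)^n\le2^{-n}$$

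for $n=\lceil CB_j^2\rceil$ and large $M_0$. Erase the loops from any initial part of the stage. The remaining path meets each root at most once. Except with probability $B_j2^{-n}$, it therefore has at most $B_jn$ steps.

The failure probabilities add up to at most $C/B_0+o(1)$. The displacements add up to at most $CB_0^4\delta^{-1/2}$, and the total duration is at most $j_*e^{\ell_0/a}$. This gives (a) for the stopped walk, with $B=CB_0^4$.

We now remove the stopping. The bounds just obtained imply $V_{z\ge0}\le C\ell^3+a^2\le\Xi/2$ up to the time of any violation, if $M_0$ is large. Such a trajectory is at most $e^{\Xi/2}$ times more probable for the free walk than for the true walk. For the true walk, a violation has probability at most $Ca^{-1}\ln^2a\;e^{-\Xi}$. Its probability for the free walk therefore tends to zero.

Under (a), the two ranges of depth excluded in (b) have an explored volume below $7B^2\eta'$. This bounds the probability that (a) holds and $X$ lies in them. Finally, (c) follows from Eq. (10) and Markov's inequality. Taking $B_0$ large and then $\eta'$ small completes the proof.

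We increase $M_0$ so that $\ell<r_m/8$, $9\pi\ell^2\le\eta r_m^2$ and $\eta'M\ge4u+4$. By (a) and Eq. (9), $H_{\rm old}$ changes the quantities below only by $o(1)$, and we omit it.

### B. The last hops

Let $\mathcal A$ be the set of points with transverse distance from $X$ between $2\ell$ and $3\ell$, depth between 0 and $\eta'\delta/2$, and $a|m|\le1$. We consider two situations in which the electron is on a site $Y$ of fixed reduced depth $\zeta_Y$.

1\) It has just started from $Y$. Let $U$ be the single point $\boldsymbol\xi_Y$.

2\) It has just hopped to $Y\in\mathcal A$ from a regular state, after waiting on $X$ for a time between $a/\Gamma_{XY}$ and $1/(a\Gamma_{XY})$. Let $U$ be the disc centered at $\boldsymbol\xi_X$ whose boundary passes through $\boldsymbol\xi_Y$.

In the second situation, down to the depth $\zeta_Y+2u+1$, the exposure tends to infinity inside $U$ and to zero outside it. All previously visited sites are deeper than this. By (c), their sum of $e^{(z-z_Y)/\lambda}$ is $O(e^{-2\beta})$.

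*In both situations, the conditional mean of the future part of $\mathcal S/r_m^2$ tends to*

$$\mathcal K(U,Y)=\int d^2\xi_o\;P[\text{the trap is closed and }Y\text{ is red}].\tag{22}$$

The integral is over $\boldsymbol\xi_o\notin U$ such that the unit disc about $\boldsymbol\xi_o$ contains $U$. The probability refers to the network of Section III A, centered at $\boldsymbol\xi_o$, with $Y$ added and the Poisson points over $U$ removed. In the first situation, $\mathcal K=K_{\zeta_Y}(u)$.

Suppose first that $U$ protrudes from the unit disc. The explored half-ball over $U$ then has a part of volume proportional to $r_m^3$ that is farther than $r$ from $o$. Hence $J\to\infty$. In the first situation we use instead a small disc about $Y$, which is explored before the first hop with probability arbitrarily close to one.

The divergence is uniform for $|\boldsymbol\xi_o-\boldsymbol\xi_Y|>2$. Write $e^{-J}=e^{-J/2}e^{-J/2}$, and estimate the second factor as in Eq. (19). This shows that such distant positions contribute $o(r_m^2)$. For the other positions it is enough to find the limit at almost every fixed $\boldsymbol\xi_o$.

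Now let $U$ lie inside the unit disc. The past exposure then contributes $o(1)$ to $J$. Fill the half-space $z\ge0$ with Poisson sites of density $e^{-\theta\Gamma(o,y)}$, and forbid direct hops to them from $o$. The mean of $e^{-J}$ is the probability of spending a time $\theta$ on $o$ before reaching one of these sites.

On the scale $r_m$, these sites are absent from the unit half-ball and dense outside it. We merge them into one absorbing vertex, the rim. A site at reduced transverse distance $|\boldsymbol\xi|$ from $o$ hops to it at the rate $e^{-\beta(1-|\boldsymbol\xi|+o(1))}$.

Keep only $o$, $Y$ and the finitely many sites over the unit disc with $\zeta\le\zeta_Y+2u+1$. The remaining sites are of two kinds, and both can be dropped.

- Sites of such depth outside the disc are strictly farther away than the rim. Hops to them are exponentially slower than hops to the rim. From $o$, their rate is exponentially smaller than $1/\theta$.
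- For deeper sites we use detailed balance. The mean time on $Y$ is at most $e^{\beta(1+o(1))}$, because of the direct hop to the rim. The mean time on another kept site is at most $e^{(z-z_Y)/\lambda}$ times this. The mean number of hops to deeper sites is therefore at most $e^{\beta(1+o(1))}e^{-2\beta}$.

What remains is a finite resistor network with conductances $e^{z_i/\lambda}\Gamma_{ij}$. For a positive limit of $u$, they equal $\exp[-\beta(\text{barrier}+o(1))]$, with the barriers (5). For $u\to0$ they are ordered as prescribed in Section III A. Ties have probability zero, so the ratio of any two conductances tends to zero or infinity.

We use two standard facts about such networks [15]. First, give each spanning forest with one tree at $o$ and one at the rim a weight equal to the product of its conductances. The probability of reaching $o$ before the rim is the weighted fraction of forests in which $Y$ belongs to the tree of $o$. In our limit one forest dominates, namely the one built in Section III A. The probability thus tends to one if $Y$ is red, and to zero otherwise.

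Second, the total time subsequently spent on $o$ is exponentially distributed. Its rate is the effective conductance from $o$ to the rim, divided by $e^{z_o/\lambda}$. Up to bounded factors, this conductance is that of the weakest link on the best path. Since $\theta=e^{\beta(1+o(1))}$, the time exceeds $\theta$ in the limit exactly when the trap is closed.

For $\lambda=0$, the electron hops in the limit to its nearest neighbor of higher level, and it cannot leave $o$. The conclusion is the same. This proves Eq. (22).

### C. Independence of the starting point

From any regular state, the second situation above arises with a probability bounded away from zero. To see this, consider waiting times on $X$ up to $e^{8\ell/a}\le e^{\beta/2}$. The volume explored at depths between 0 and $\delta$ is at most $16\pi B^2+o(1)$. By (b) and (c), hops to deeper sites have a total rate $O(e^{-2\beta})$.

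The density for a first hop to $y\in\mathcal A$ at time $t$ is thus at least

$$e^{-16\pi B^2-o(1)}\,\Gamma_{Xy}\,e^{-t\Gamma_{Xy}}\,dt\,dy .$$

The integral of $\Gamma_{Xy}e^{-t\Gamma_{Xy}}$ over the allowed waiting times tends to one. The measure of $\mathcal A$ tends to $5\pi B^2\eta'/2$.

Using auxiliary random numbers, we can therefore select an event, the *renewal*, with the following properties. Its conditional probability is a number $q>0$ independent of $M$. Given a renewal, the second situation occurs, with $Y$ uniformly distributed over $\mathcal A$.

After a renewal, the conditional mean of $\mathcal S/r_m^2$ is

$$\mathcal K_M+O(\eta)+o(1).$$

Here $\mathcal K_M$ is the average of Eq. (22) over $Y$. It does not depend on the past. The term $O(\eta)$ is the part of Eq. (18) already accumulated, which is bounded by the area of $U$.

Choose $M_1>\dots>M_n\ge M_0$ with $M_{i+1}=\eta'M_i$. By (b), the trial at scale $i$ is decided no later than the arrival at scale $i+1$. Run two independent free walks from any two reduced depths greater than $M_1$.

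With probability at least $1-4\eta$, both are regular at no fewer than $n/2$ scales. At each such scale they renew together with conditional probability $q^2$. Choose $n$ so that $(1-q^2)^{n/2}\le\eta$. A common renewal then occurs with probability at least $1-5\eta$.

Condition on the first common renewal, and use Eq. (19) if there is none. The two cross sections satisfy

$$\limsup_{a\to0}|S-S'|/r_m^2\le C\eta .$$

Start the second walk at a fixed $\zeta>M_1$, so that $S'/r_m^2\to K_\zeta(u)$. If the first walk also starts at a fixed reduced depth, we see that $K_\zeta(u)$ satisfies the Cauchy criterion. If its starting depth diverges in reduced units, we obtain Eq. (20).

Finally, $K(u)\ge(1-\eta)q\mathcal K_M>0$. Indeed, there is a set of positive measure on which $\zeta_Y>u$, the center $\boldsymbol\xi_o$ is close to $\boldsymbol\xi_Y$, and the network has no other sites. There the trap is closed and $Y$ is red. The proof of Eq. (7) is complete.

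## VII. Hopping transport at finite fields

### A. Shape of the traps

Let $u>0$, and look at the surroundings of the electron at a typical time. A single site opens the trap if both of its barriers, $|\boldsymbol\xi|+h$ and $1-|\boldsymbol\xi|+h$, are below one. This happens for $h<\min(|\boldsymbol\xi|,1-|\boldsymbol\xi|)$. In physical units the region is

$$0<z_o-z<\frac{2kT}{eFa}\,\min(\rho,\;r_m-\rho).\tag{23}$$

It is a ring of triangular cross section on the flat face of the hemisphere. Its reduced volume is $\pi/4$. The traps of Refs. [2] and [5] both reduce in our limit to the cone $h<1-|\boldsymbol\xi|$, of volume $\pi/3$.

*With probability tending to one, the ring is empty, and so is the hemisphere of radius $(1-\kappa)r_m$ for any $\kappa>0$. Every open region of the reduced half-cylinder outside the ring contains a site with probability bounded away from zero.*

The hemisphere is empty because the density of sites in it is at most $e^{-\theta\Gamma(o,y)}$. For the other statements, insert the indicator of the event in question next to $e^{-J}$. The bound (19) is unchanged, and the indicator passes into Eq. (22). An occupied ring is incompatible with a closed trap. All $\mathcal K_M$ then vanish, and Section VI C gives $S=o(r_m^2)$.

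For a region outside the ring, take a small part of it away from the axis, and take $M$ large. Add one site there to the configuration used at the end of Section VI C. The trap stays closed and $Y$ stays red, so $\mathcal K_M>0$.

Sites in the inner part of the cone are tolerated because they return the electron to the center. This provides a mechanism for the toroidal barrier of Ref. [5]. Those simulations were made at $a=0.15R$, so the comparison is qualitative.

### B. Field dependence of the drift velocity

It remains to prove Eq. (8). The points have density $u$ in the coordinates $(\boldsymbol\xi,h)$.

1\) A closed trap has an empty ring. Hence $K(u)\le\pi e^{-\pi u/4}$.

2\) For $u=0$ we adapt the excluded-area argument of Ref. [11]. Use Poisson points over the whole plane, without $o$. Starting from the added point, grow a disc until it meets a point of smaller $\zeta$. Move there and repeat.

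Let $A$ be the total area swept. The moves occur at record minima of $\zeta$. They therefore occur at a subset of a Poisson sequence $A_j$ of density $dA/A$. Each disc has an area no greater than the total area at its completion. The swept set thus has diameter at most

$$(2+Z)\sqrt{A/\pi},\qquad Z=\sum_{A_j<A}\sqrt{A_j/A}.$$

The distribution of $Z$ is independent of $A$, and $\langle Z\rangle=2$. If $o$ is placed in the swept set while its diameter is below one, the added point is red. By Jensen's inequality,

$$K(0)\ge\pi\langle(2+Z)^{-2}\rangle\ge\pi/16 .$$

3\) For an upper bound at large $u$, again extend the points over the plane. Build a set $\mathcal C$, starting from $o$ and increasing $h$ from 0 to 1.

Consider the convex hull of the transverse positions in $\mathcal C$. The outward normal sectors at its vertices have total angle $2\pi$. Add a point to $\mathcal C$ if it falls in one of these sectors, at a distance between $\kappa$ and $1-h$ from the vertex. The target area is always $\pi[(1-h)^2-\kappa^2]_+$. The number of added points is thus Poisson, with mean at least $\pi u(1/3-\kappa^2)$.

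Each added point is connected to $o$ by barriers below one. In a closed trap it must have $|\boldsymbol\xi|<h$, which also keeps all later targets inside the unit disc. The added points are at least $\kappa$ apart, so a closed trap has at most $C/\kappa^2$ of them. Hence

$$\ln K(u)\le-\pi u(1/3-\kappa^2)+O(\kappa^{-2}\ln u).$$

4\) For a lower bound, take $u\ge1$. Require the cone, and the cylinder $|\boldsymbol\xi|<u^{-1/3}$, $h<1$, to be empty. This has probability at least $e^{-\pi u/3-\pi}$ and closes the trap.

After a shift and a rescaling, the part of this cylinder with $h>1$ is a trap with parameter $u=1$ and center $o$. Links leaving the cylinder have barriers at least as high as the links to the rim of this small trap. By the interpretation of the colors in Section VI B, a point that is red in the small trap is also red in the large one. Thus

$$K(u)\ge K(1)\,u^{-2/3}e^{-\pi u/3-\pi}.$$

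The last two bounds give the limit in Eq. (8). The exponent $\pi u/3$ of the earlier theories is therefore the large-$u$ asymptote of the exact law $v(F)/v(\infty)\to K(0)/K(u)$, valid for $\sigma=0$.

At infinite field, the cross sections fitted in Ref. [5] correspond to $K(0)\approx0.36/0.385\approx0.94$. With this value the numerical factor in Eq. (7) is about 3.2, against 3.5 in the formula of Ref. [5]. The difference comes from escape to the more distant neighbors. It was estimated there to double the velocity, whereas the exact factor is $e^\gamma\approx1.78$.

### C. Energetic disorder

The derivation of Eq. (21) is unchanged if the integral over $m$ is restricted to an interval. The limiting distribution of the energy of the occupied site is therefore proportional to

$$\exp\left(-\frac{\varepsilon^2}{2\sigma^2}-\frac{\varepsilon}{eFa}\right).\tag{24}$$

This is a Boltzmann distribution with $kT_{\rm eff}=eFa$, and it holds at $T=0$ as well. Its origin is geometrical. Raising the energy of a site by $\varepsilon$ increases the mean number of sites that must be absent by $N\pi r_m^2\varepsilon/eF=\varepsilon/eFa$. The coefficient refers to $a\ll R$, and it does not contradict the smaller values fitted at moderate $a/R$ [7,8].

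For the NDC, put $\alpha=\sigma/(2kTNr_m^3)$. This parameter does not depend on the field, and $s=\alpha u$. Equations (7) and (8) give

$$\frac{v(F)}{v(\infty)}\to\frac{K(0)}{K(u)}\,e^{-\alpha^2u^2/2}\ge\frac1{16}\exp\left(\frac{\pi u}4-\frac{\alpha^2u^2}2\right).\tag{25}$$

For $\alpha\le1/3$ and $u=9\pi/4$, the right-hand side exceeds one, because $9\pi^2/32>\ln16$. The velocity at this field is then larger than at the higher fields where $u\to0$. For small $a$, the NDC is therefore present at least up to

$$\sigma=\tfrac23\,kT\,(R/\pi a)^{3/2}.\tag{26}$$

In particular, no fixed ratio $\sigma/kT$ destroys it in the dilute limit.

## VIII. Conclusions

For $a\ll R$, the drift velocity of a hopping electron at very high fields is given by Eq. (7), with a vanishing relative error and for samples of any length $L\ge R$. No trap shape has been assumed and nothing has been fitted. The derivation also yields the ring-shaped barrier, the effective temperature $eFa/k$, and the persistence of the NDC under strong energetic disorder.

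The result concerns a single carrier and fields at which $u$ and $s$ remain bounded. It does not describe the much lower fields at which the velocity of a system without energetic disorder has its maximum. We have not obtained a closed form for $K(u)$, a proof of its monotonicity, or a rate of convergence in Eq. (7).

## References

1. H. Böttger and V. V. Bryksin, Phys. Status Solidi B **96**, 219 (1979).
2. Nguyen Van Lien and B. I. Shklovskii, Solid State Commun. **38**, 99 (1981).
3. E. I. Levin, Nguyen Van Lien, and B. I. Shklovskii, Sov. Phys. Semicond. **16**, 523 (1982).
4. D. I. Aladashvili, Z. A. Adamia, K. G. Lavdovskii, E. I. Levin, and B. I. Shklovskii, JETP Lett. **47**, 466 (1988); Sov. Phys. Semicond. **24**, 143 (1990). The second paper also considers traps formed by clusters of sites.
5. A. V. Nenashev, F. Jansson, S. D. Baranovskii, R. Österbacka, A. V. Dvurechenskii, and F. Gebhard, Phys. Rev. B **78**, 165207 (2008); arXiv:0808.2430.
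6. B. I. Shklovskii, Sov. Phys. Semicond. **6**, 1964 (1973).
7. S. Marianer and B. I. Shklovskii, Phys. Rev. B **46**, 13100 (1992).
8. A. V. Nenashev, J. O. Oelerich, A. V. Dvurechenskii, F. Gebhard, and S. D. Baranovskii, arXiv:1704.00167.
9. A. Faggionato, N. Gantert, and M. Salvi, arXiv:1605.03445.
10. N. Berger, N. Gantert, and J. Nagel, arXiv:1704.08844.
11. D. J. Aldous, Ann. Probab. **46**, 2000 (2018).
12. A.-L. Basdevant, G. Blanc, N. Curien, and A. Singh, ALEA Lat. Am. J. Probab. Math. Stat. **20**, 1565 (2023).
13. G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
14. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. II (Springer, 2008).
15. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).
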